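\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Levi flat hypersurfaces with partially positive normal bundle]
{Nonexistence of continuous Levi flat hypersurfaces with partially positive normal bundle in compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32V40, 32Q15, 32U40, 37F75}
\keywords{Levi flat hypersurface, normal bundle, partial positivity, harmonic measure}

\begin{abstract}
We prove that the leafwise curvature of a Hermitian metric on the normal bundle of a compact Levi flat hypersurface in a compact K\"ahler manifold cannot have two positive eigenvalues at every point. The other eigenvalues may have any sign, and the hypersurface need only be locally the graph of a continuous function. The number two is optimal. The same result holds for compact invariant sets of holomorphic foliations of codimension one which avoid the singularities. For hypersurfaces of class $C^{2}$ we also show that a curvature form of constant signature is semipositive of rank at most one.
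\end{abstract}

\maketitle

\section{Introduction}

The study of compact Levi flat hypersurfaces is closely tied to a question about holomorphic foliations of codimension one of $\mathbb{CP}_{n}$: must the closure of every leaf contain a singular point \cite{CLS}? For $n\geqslant 3$, A.~Lins Neto \cite{LN} gave a positive answer and deduced that $\mathbb{CP}_{n}$ contains no real analytic Levi flat hypersurface. Y.-T.~Siu \cite{Siu} excluded the smooth ones, and hypersurfaces of lower regularity were studied in \cite{CS}, \cite{IM}.

In a compact K\"ahler manifold of dimension $n\geqslant 3$, T.~Ohsawa \cite{O07} excluded the real analytic Levi flat hypersurfaces whose complement is Stein. M.~Brunella \cite{Bru} then recognized the role of the normal bundle $\N$ to the Levi foliation. He showed that $\N$ cannot be positive along the leaves if the foliation extends holomorphically to a neighborhood, and he conjectured that this extension is not needed. In \cite{O13}, Ohsawa extended Brunella's theorem to curvature forms which are semipositive of rank at least two.

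The conjecture was proved by S.~Biard and A.~Iordan \cite{BI}: for a compact $C^{\infty}$ Levi flat hypersurface in a compact K\"ahler manifold of dimension $n\geqslant 3$, no metric on $\N$ has positive definite leafwise curvature. A version for arbitrary ambient manifolds, with the same regularity and the same curvature condition, is stated by J.~Brinkschulte in \cite{Bri}; it is not used here. For singular foliations of codimension one with ample normal bundle, M.~Adachi and J.~Brinkschulte \cite{AB} proved that all the leaves accumulate on the singular set if $n\geqslant 3$.

These works rely on the pseudoconvexity of the complement and on vanishing theorems for $\dbar$, and they allow no negative eigenvalue of the curvature. In this paper we remove both the semipositivity and the differentiability assumptions (Theorem \ref{main}):

\smallskip
\emph{Let $L$ be a compact Levi flat hypersurface of class $C^{0}$ in a compact K\"ahler manifold. For every Hermitian metric on $\N$, the closure of every leaf contains a point where the leafwise curvature has at most one positive eigenvalue.}
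\smallskip

Thus two positive eigenvalues are already impossible, whatever the dimension. One positive eigenvalue is possible in every dimension, and the statement is false without the K\"ahler hypothesis (Remarks \ref{one} and \ref{nonK}). The proof also applies to invariant sets of holomorphic foliations. It shows that, on a compact K\"ahler manifold, ampleness can be replaced in \cite{AB} by the existence of three positive eigenvalues (Corollary \ref{fol}). For $L$ of class $C^{2}$ we determine all the constant signatures that the curvature can have (Corollary \ref{sign}).

We do not solve any $\dbar$-equation on the complement. We use instead a harmonic measure in the sense of L.~Garnett \cite{Gar}, whose relation with the contraction of the holonomy is familiar from \cite{DK}. As a preparation, we check in \S 3 that its densities are pluriharmonic along the leaves. Hence the mass of a thin set of plaques is constant along complex hypersurfaces of a leaf. If the curvature has two positive eigenvalues, one of them survives on each such hypersurface. The principal step, in \S 4, uses this eigenvalue to shrink the set of plaques by a fixed factor while keeping its mass. In \S 5 we iterate and obtain an atom of the transverse measure, hence a compact leaf, which is impossible.

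\section{Preliminaries}

From now on $(X,\omega)$ is a compact K\"ahler manifold of dimension $n\geqslant 3$, and $B_{r}$ is the ball of center $0$ and radius $r$ in $\mathbb{C}^{n-1}$.

A compact set $L\subset X$ is a \emph{Levi flat hypersurface of class $C^{0}$} if it carries a topological foliation by complex hypersurfaces and if, near each of its points, there are holomorphic coordinates $(z,w)\in\mathbb{C}^{n-1}\times\mathbb{C}$ in which $L$ is a graph $\im w=g(z,\re w)$, with $g$ continuous, and the plaques are graphs of holomorphic functions of $z$. Levi flat hypersurfaces of class $C^{1}$ are of this kind. For the existence of the leaves on a continuous graph with pseudoconvex sides, see \cite{Shc}, \cite{Chi}.

We treat two situations together. The letter $\Sigma$ denotes either
\begin{enumerate}
\item[(I)] a compact Levi flat hypersurface of class $C^{0}$ in $X$, or
\item[(II)] a compact subset of $X$ which is invariant by a nonsingular holomorphic foliation of codimension one defined in a neighborhood of it.
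\end{enumerate}
The letter $K$ denotes a nonempty closed subset of $\Sigma$ which is a union of leaves. By Zorn's lemma, $K$ contains a minimal set of this kind.

A \emph{flow box} is an open subset of $\Sigma$ which is parametrized, in holomorphic coordinates, by a homeomorphism
\[
B_{1}\times E\ni (z,t)\longmapsto (z,f_{t}(z)),
\]
where $f_{t}$ is holomorphic and its graph $P_{t}$ is a plaque. In case (I) we use the coordinates of the definition, $E$ is an interval and $t=\re f_{t}(0)$. In case (II) we use foliated coordinates, so that $E\subset\mathbb{C}$ and $f_{t}\equiv t$. We fix finitely many flow boxes, each relatively compact in a larger one with the same coordinates. In each of them we fix a \emph{core} $\overline{B}_{1/4}\times E_{0}$, with $E_{0}\subset E$ compact, in such a way that the cores cover $\Sigma$. All the constants below are uniform over these boxes.

In case (I), two points of $L$ with the same coordinates $(z,\re w)$ coincide. So $\re(f_{s}-f_{t})$ is a positive pluriharmonic function for $s>t$, and Harnack's inequality in the larger box gives
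\begin{equation}\label{harnack}
|d(f_{s}-f_{t})|\leqslant C|s-t|,\qquad |s-t|\leqslant C|f_{s}-f_{t}|\quad\text{on }B_{1}.
\end{equation}
These inequalities are trivial in case (II). They have two consequences. The functions $\log|f_{s}-f_{t}|$, $s\neq t$, are uniformly Lipschitz in $z$. And the conormal covector $\theta=dw-df_{t}$ is a Lipschitz function of the point $(z,f_{t}(z))$ for the distance of $X$.

The normal bundle $\N$ is the quotient of $T^{1,0}X|_{\Sigma}$ by the holomorphic tangent bundle to the leaves. A \emph{Hermitian metric} on $\N|_{K}$ is given in each flow box by $|\partial/\partial w|=e^{-\varphi(z,t)}$. We only require that $\varphi$ and its derivatives of order $\leqslant 2$ with respect to $z,\overline{z}$ be continuous in $(z,t)$. Up to a factor $2$, its leafwise curvature is
\[
\Theta=i\partial_{z}\dbar_{z}\varphi .
\]

\begin{lemma}\label{compact}
If $Y\subset K$ is a compact leaf, then $\Theta|_{Y}=\ddb u$ for a real function $u\in C^{2}(Y)$.
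\end{lemma}

\begin{proof}
It suffices to show that $c_{1}(\N|_{Y})=0$ in $H^{2}(Y,\mathbb{R})$. Indeed, the $\partial\dbar$-lemma on $Y$ then gives a flat metric, and we compare it with the given one. In case (II), $\N|_{Y}$ has locally constant transition functions, so its real Chern class vanishes.

In case (I), cut $X$ along the locally flat hypersurface $L$. We obtain a topological manifold with boundary $\widehat{X}$ and a map $\pi:\widehat{X}\rightarrow X$, which identifies the interior with $X\setminus L$ and restricts to a double covering $\partial\widehat{X}\rightarrow L$. By the collar theorem \cite{Bro}, the inclusion of the interior in $\widehat{X}$ is a homotopy equivalence. As $\mathcal{O}(Y)$ is trivial on $X\setminus L$, we get $\pi^{\ast}c_{1}(\mathcal{O}(Y))=0$. Thus the Chern class of $\N|_{Y}=\mathcal{O}(Y)|_{Y}$ vanishes on a double covering of $Y$, hence in $H^{2}(Y,\mathbb{R})$.
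\end{proof}

We endow the leaves with the metric induced by $\omega$. The following theorem is due to Garnett \cite{Gar}; see \cite{Can} for compact laminations.

\begin{theorem}\label{garnett}
There exists a probability measure $m$ on $K$, called harmonic, which in every flow box has the form
\[
m=h_{t}(z)\,d\mathrm{vol}_{P_{t}}(z)\,d\mu(t),
\]
where $\mu$ is a Radon measure and the $h_{t}$ are positive harmonic functions on the plaques, depending measurably on $t$.
\end{theorem}

We normalize by $h_{t}(0)=1$. By Harnack's inequality and interior estimates in the larger boxes, the measures $\mu$ are finite and
\begin{equation}\label{h}
C^{-1}\leqslant h_{t}\leqslant C,\qquad |\nabla h_{t}|+|\nabla^{2}h_{t}|\leqslant C\quad\text{on }B_{1}.
\end{equation}
The support of $m$ is a union of leaves, so it equals $K$ if $K$ is minimal. By uniqueness of disintegration, a change of flow box multiplies $\mu$ by a function of $t$ and divides $h_{t}$ by the same function. Therefore \emph{the measure $h_{t}(p_{t})\,d\mu(t)$ on a small transversal $\{p_{t}\}$, $p_{t}\in P_{t}$, does not depend on the flow box.}

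\section{Pluriharmonicity of the densities}

We begin with a consequence of the Hodge--Riemann relations. Computations of this kind occur in connection with the arithmetic Hodge index theorem \cite{Kun}. We refer to \cite[Chapter VI]{Dem} for the K\"ahler identities.

\begin{lemma}\label{HR}
Let $\alpha$ be a smooth real $(1,1)$-form on $X$ and $S=\ddb\alpha$. If $S\wedge\omega^{n-2}=0$, there exists a smooth $(2,1)$-form $\beta$ such that
\[
\dbar\beta=S,\qquad (n-3)!\,\Vert\beta\Vert_{L^{2}}^{2}=\int_{X}\alpha\wedge S\wedge\omega^{n-3}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the adjoint of the multiplication by $\omega$, let $G$ be the Green operator of the $\dbar$-Laplacian, and set $\beta=\dbar^{\ast}GS$. Since $S$ is $\dbar$-exact, $\dbar\beta=S$. We have $\partial S=0$, and the hypothesis means that $\Lambda^{2}S=0$. The identity $[\Lambda,\partial]=i\dbar^{\ast}$ gives $i\beta=-\partial\Lambda GS$, so $\beta$ is $\partial$-exact. As $\Lambda$ commutes with $\dbar^{\ast}$, it also gives
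\[
2i\Lambda\beta=[\Lambda^{2},\partial]GS=0,
\]
so $\beta$ is primitive.

Since $S$ is real, $\partial\overline{\beta}=S$ and $\overline{\beta}-i\dbar\alpha$ is $\partial$-closed. Its product with $\beta\wedge\omega^{n-3}$ therefore has integral zero. By Stokes' formula,
\[
\int_{X}\alpha\wedge S\wedge\omega^{n-3}=-\int_{X}\dbar\alpha\wedge\beta\wedge\omega^{n-3}=-i\int_{X}\beta\wedge\overline{\beta}\wedge\omega^{n-3}.
\]
For a primitive $(2,1)$-form the last term is $(n-3)!\,\Vert\beta\Vert_{L^{2}}^{2}$.
\end{proof}

We apply this lemma to a regularization of the current defined by $m$. The estimate in Step 3 below adapts the argument by which diffuse currents on Lipschitz laminations have no self-intersection; see Forn\ae ss--Sibony \cite{FS} and Kaufmann \cite{Kau}. In higher codimension, pluriharmonic densities need not exist \cite{FSW}.

\begin{proposition}\label{pluri}
Suppose that $K$ contains no compact leaf, and let $m$ be a harmonic measure on $K$. Then, in every flow box, $\mu$ has no atom and $h_{t}$ is pluriharmonic for $\mu$-almost every $t$.
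\end{proposition}

\begin{proof}
Step 1. The measures $\mu$ have no atom.

Otherwise some leaf $Y$ has positive measure, and $m|_{Y}=h\,d\mathrm{vol}_{Y}$ for a harmonic function $h\geqslant 0$, $h\not\equiv 0$, equal to $\mu(\{t\})h_{t}$ on $P_{t}$. By (\ref{h}) and the finiteness of $\mu$, each set $\{h\geqslant c\}$, $c>0$, is covered by finitely many sets $\overline{B}_{1/4}\times\{t\}$, so it is compact in $Y$. Hence $h$ attains its maximum and is constant, and then $Y$ is compact. This is excluded.

By (\ref{harnack}), the plaques of a flow box which meet a small ball of radius $r$ in $X$ have their parameters in a set of diameter $\leqslant Cr$. Consequently
\begin{equation}\label{ball}
m\left(\{y:\operatorname{dist}(x,y)<r\}\right)\leqslant r^{2n-2}\eta(r),\qquad x\in K,\ r>0,
\end{equation}
where $\eta$ is bounded and $\eta(r)\rightarrow 0$ as $r\rightarrow 0$.

Step 2. Regularization.

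Let $T$ be the real $(1,1)$-current on $X$ given locally by $\int h_{t}[P_{t}]\,d\mu(t)$, and let $S=\ddb T$. Set $\Xi=i\theta\wedge\overline{\theta}/|\theta|^{2}$. Integrating by parts on the plaques, we can write $T$ and $S$ as forms with measure coefficients:
\[
T=\Xi\,m,\qquad S=(\Xi\wedge b)\,m .
\]
Here $b$ is the form $h_{t}^{-1}\ddb h_{t}$ on the tangent space to the leaf, extended by orthogonal projection. It is bounded by (\ref{h}). The leaves are K\"ahler and the $h_{t}$ are harmonic, so $S\wedge\omega^{n-2}=0$.

Let $H_{\tau}$, $\tau>0$, be the heat semigroup of the Hodge Laplacian of $X$. It is real and self-adjoint, it preserves the bidegree, and it commutes with $\partial$, $\dbar$, the Hodge star and the multiplication by $\omega$. Lemma \ref{HR}, applied to $\alpha=H_{\tau/2}T$, gives forms $\beta_{\tau}$ such that
\begin{equation}\label{beta}
\dbar\beta_{\tau}=H_{\tau/2}S,\qquad (n-3)!\,\Vert\beta_{\tau}\Vert_{L^{2}}^{2}=\langle S,H_{\tau}T\wedge\omega^{n-3}\rangle .
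\end{equation}

Step 3. The forms $\beta_{\tau}$ tend to $0$.

Put $\varrho=\operatorname{dist}(x,y)$. By the heat kernel expansion \cite[Theorems 2.26 and 2.30]{BGV}, the kernel of $H_{\tau}$ satisfies, uniformly on $X\times X$ for $\tau\leqslant 1$,
\[
k_{\tau}(x,y)=\tau^{-n}e^{-\varrho^{2}/4\tau}\left(u(x,y)\Pi_{x,y}+O(\tau)\right)+O(\tau).
\]
Here $u$ is a bounded scalar function supported near the diagonal, and $\Pi_{x,y}$ is the parallel transport along the shortest geodesic from $y$ to $x$. Since $\theta$ is Lipschitz, $\Pi_{x,y}\theta(y)\wedge\theta(x)=O(\varrho)$. Multiplying by the conjugate, we get $\Pi_{x,y}\Xi(y)\wedge\Xi(x)=O(\varrho^{2})$. Thus, for $x,y\in K$,
\[
|k_{\tau}(x,y)\Xi(y)\wedge\Xi(x)|\leqslant C\tau^{-n}(\varrho^{2}+\tau)e^{-\varrho^{2}/4\tau}+C\tau\leqslant C'\tau^{1-n}e^{-\varrho^{2}/8\tau}+C\tau .
\]
By (\ref{beta}) and (\ref{ball}),
\begin{align*}
\Vert\beta_{\tau}\Vert_{L^{2}}^{2}&\leqslant C\tau^{1-n}\iint e^{-\varrho^{2}/8\tau}\,dm(y)\,dm(x)+C\tau\\
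&\leqslant C'\int_{0}^{\infty}s^{n-1}\eta(\sqrt{8\tau s})\,e^{-s}\,ds+C\tau,
\end{align*}
which tends to $0$ with $\tau$. Hence $S=\lim\dbar\beta_{\tau}=0$ in the sense of currents. This means that $b=0$ almost everywhere for $m$.
\end{proof}

\section{Contraction of sets of plaques at constant mass}

We fix a Hermitian metric on $\N|_{K}$. Its curvature enters through the following form of the maximum principle.

\begin{lemma}\label{max}
In each of the following two cases there exists $c>0$ such that the conclusion holds for every point $(z,a)$ of $K$ in a core and all real pluriharmonic functions $u,v$ on $B_{1}$.

a) If $\Theta$ has at least two positive eigenvalues at every point of $K$, there exists $z_{1}\in B_{1/2}$ such that
\[
u(z_{1})=u(z),\qquad \varphi(z_{1},a)+v(z_{1})\geqslant\varphi(z,a)+v(z)+c.
\]

b) If $\Theta$ has a negative eigenvalue at every point of $K$, there exists $z_{1}\in B_{1/2}$ such that
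\[
\varphi(z_{1},a)+v(z_{1})\leqslant\varphi(z,a)+v(z)-c.
\]
\end{lemma}

\begin{proof}
a) By compactness and by the uniform continuity of $\Theta$, there are $\kappa>0$ and $0<r<1/8$, independent of $(z,a)$, and a complex affine $2$-plane $Q$ through $z$, such that
\[
\zeta\longmapsto\varphi(\zeta,a)+v(\zeta)-\kappa|\zeta-z|^{2}
\]
is plurisubharmonic on $Q\cap\{|\zeta-z|<2r\}$. Write $u=\re F$ with $F$ holomorphic. The analytic set $Z=\{\zeta\in Q\cap B_{1}:F(\zeta)=F(z)\}$ contains $z$ and has no isolated point. So the maximum of the above function on $Z\cap\{|\zeta-z|\leqslant r\}$ is attained at a point $z_{1}$ with $|z_{1}-z|=r$. We take $c=\kappa r^{2}$.

b) In the same way, $\varphi(\zeta,a)+v(\zeta)+\kappa|\zeta-z|^{2}$ is superharmonic on a disc of radius $2r$ centered at $z$, and we apply the minimum principle.
\end{proof}

In the rest of this section $K$ contains no compact leaf and $m$ is a harmonic measure on $K$.

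A \emph{packet} consists of a flow box, a point $z\in B_{1/2}$, a compact set $A\subset E$ of parameters of plaques of $K$ with $\mu(A)>0$, and an element $a\in A\cap E_{0}$. In case (I) we require $a$ to be one of $\min A$, $\max A$, and we call $b$ the other one. The packet is \emph{centered} if $(z,a)$ belongs to the core. Its mass, its diameter and its width are
\[
M=\int_{A}h_{t}(z)\,d\mu(t),\qquad D=\max_{s,t\in A}|f_{s}(z)-f_{t}(z)|,\qquad\delta=|f_{b}(z)-f_{a}(z)| .
\]
In case (II) we set $\delta=D$. As $\mu$ has no atom, $0<\delta\leqslant D$. The function $M$ is pluriharmonic in $z$ by Proposition \ref{pluri}. So is $\log\delta$, because distinct plaques are disjoint.

The quantity which we need to contract is $D$. However, $\log D$ need not be pluriharmonic, and on a continuous graph $D/\delta$ need not be bounded. We therefore interpolate between $D$ and $\delta$. Given a small $\varepsilon>0$, choose a \emph{bounded} smooth function $\chi$ on $[0,\infty)$ such that
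\[
0\leqslant\chi'\leqslant 1,\qquad|\chi''|\leqslant\varepsilon,\qquad\chi'=1\ \text{ on }[0,\log(1/\varepsilon)],
\]
and set
\[
V=\varphi(z,a)-\log D+\chi\left(\log(D/\delta)\right).
\]

\begin{proposition}\label{move}
Suppose that $\Theta$ has at least two positive eigenvalues at every point of $K$, and let $c$ be given by Lemma \ref{max} a). If $\varepsilon$ is small enough, then in every centered packet we can replace $z$ by a point $z_{1}\in B_{1/2}$ such that
\[
M(z_{1})=M(z),\qquad V(z_{1})\geqslant V(z)+c/2 .
\]
\end{proposition}

\begin{proof}
Let $\lambda\in[0,1]$ be the value of $\chi'(\log(D/\delta))$ at $z$. Apply Lemma \ref{max} a) with $u=M$ and $v=-\lambda\log\delta$, and denote by $[\,\cdot\,]$ the increment of a function from $z$ to $z_{1}$. Then $[M]=0$ and $[\varphi]-\lambda[\log\delta]\geqslant c$. By (\ref{harnack}), $[\log D]$ and $[\log\delta]$ are bounded by a constant independent of the packet and of $\varepsilon$. Taylor's formula for $\chi$ gives
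\begin{align*}
[V]&\geqslant[\varphi]-\lambda[\log\delta]-(1-\lambda)[\log D]-C\varepsilon\\
&\geqslant c-(1-\lambda)[\log D]-C\varepsilon .
\end{align*}
If $\lambda<1$, we are in case (I) and $\delta(z)<\varepsilon D(z)$. For $s,t\in A$ we have $|s-t|\leqslant|b-a|$, so (\ref{harnack}) gives
\[
\sup_{B_{1}}|d(f_{s}-f_{t})|\leqslant C|b-a|\leqslant C^{2}\delta(z)\leqslant C^{2}\varepsilon D(z).
\]
Hence $[\log D]\leqslant C^{2}\varepsilon$. In all cases $[V]\geqslant c-C'\varepsilon$, with $C'$ independent of $\varepsilon$.
\end{proof}

We now fix $\varepsilon$ and $\chi$. Since $\varphi$ and $\chi$ are bounded, all the packets satisfy
\begin{equation}\label{VD}
C^{-1}e^{-V}\leqslant D\leqslant Ce^{-V}.
\end{equation}

\begin{proposition}\label{change}
There exist $D_{\ast},C>0$ with the following property. For every packet with $D\leqslant D_{\ast}$, there is a centered packet whose quantities $V'$, $M'$ satisfy
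\[
|V'-V|\leqslant CD,\qquad|\log M'-\log M|\leqslant CD .
\]
\end{proposition}

\begin{proof}
Set $p_{t}=(z,f_{t}(z))$, and choose a flow box whose core contains $p_{a}$. We mark with a prime the objects attached to this box. Let $I$ be the interval with endpoints $a,b$ in case (I), and $I=A$ in case (II). By (\ref{harnack}) the diameter of $I$ is at most $CD$. By the uniform continuity of $(z,t)\mapsto f_{t}(z)$, the points $p_{t}$, $t\in I$, are as close to $p_{a}$ as we wish if $D_{\ast}$ is small. They can then be written $p_{t}=(z'_{t},f'_{\gamma(t)}(z'_{t}))$ in the new box, with $\gamma$ continuous.

For $t\in I$, the holomorphic function $R_{t}=w'-f'_{\gamma(t)}(z')$ vanishes at $p_{t}$ and has uniformly bounded derivatives near $p_{a}$. Its differential at $p_{t}$ is $\theta'(p_{t})$. Set $J=\langle\theta'(p_{a}),\partial/\partial w\rangle$. This is the transition function of $\N$ at $p_{a}$, so
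\begin{equation}\label{trans}
C^{-1}\leqslant|J|\leqslant C,\qquad\varphi'(p_{a})=\varphi(p_{a})+\log|J| .
\end{equation}
Let $s\in I$ and $\ell=\operatorname{dist}(p_{s},p_{a})+\operatorname{dist}(p_{t},p_{a})$. Since $\theta'$ is Lipschitz, Taylor's formula in the variable $w$ gives
\[
(f'_{\gamma(s)}-f'_{\gamma(t)})(z'_{s})=R_{t}(p_{s})=J\,(f_{s}(z)-f_{t}(z))\,(1+O(\ell)).
\]
In particular $\gamma$ is injective on $I$. In case (I) it is therefore monotone, and $\gamma(a),\gamma(b)$ are the extreme elements of $\gamma(A)$. As $\log|f'_{\gamma(s)}-f'_{\gamma(t)}|$ is uniformly Lipschitz for $s\neq t$, we also get
\begin{equation}\label{ratio}
|(f'_{\gamma(s)}-f'_{\gamma(t)})(z'_{a})|=|J|\,|f_{s}(z)-f_{t}(z)|\,(1+O(\ell)).
\end{equation}

The new packet is given by $z'_{a}$, $\gamma(A)$ and $\gamma(a)$. For $s,t\in A$ we have $\ell\leqslant CD$. By (\ref{trans}) and (\ref{ratio}), the quantities $\varphi-\log D$ and $\log(D/\delta)$ change by $O(D)$, and so does $V$. Finally, the invariance of the measure on the transversal $\{p_{t}\}$ and (\ref{h}) give
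\[
M=\int_{\gamma(A)}h'_{t'}(z'_{\gamma^{-1}(t')})\,d\mu'(t')=(1+O(D))\,M' . \qedhere
\]
\end{proof}

\section{Nonexistence of Levi flat hypersurfaces}

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n\geqslant 3$. Let $\Sigma\subset X$ be a compact Levi flat hypersurface of class $C^{0}$, or a compact set invariant by a nonsingular holomorphic foliation of codimension one defined near it. Let $K\subset\Sigma$ be a nonempty closed union of leaves. Then, for every Hermitian metric on $\N|_{K}$, there is a point of $K$ at which the leafwise curvature has at most one positive eigenvalue.
\end{theorem}

\begin{proof}
Suppose that $\Theta$ has at least two positive eigenvalues at every point of $K$. By Lemma \ref{compact}, a compact leaf contains a point where $\Theta\leqslant 0$, namely a maximum of $u$. So $K$ contains no compact leaf, and the results of \S 3 and \S 4 apply to a harmonic measure $m$ on $K$.

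One of the cores has positive measure. Thus there exist centered packets of arbitrarily small diameter, that is, with $V$ arbitrarily large. By (\ref{VD}) there is a number $V_{\ast}$ such that Proposition \ref{change} applies to every packet with $V\geqslant V_{\ast}$ and changes $V$ by at most $c/4$. Start from a centered packet with $V_{0}\geqslant V_{\ast}$, and apply Propositions \ref{move} and \ref{change} alternately. We obtain an infinite sequence of centered packets such that
\[
V_{k+1}\geqslant V_{k}+c/4,\qquad\log M_{k+1}\geqslant\log M_{k}-Ce^{-V_{k}} .
\]
The series $\sum e^{-V_{k}}$ converges, so $\inf_{k}M_{k}>0$.

On the other hand, the diameters of the corresponding sets $A_{k}$ tend to $0$, by (\ref{VD}) and (\ref{harnack}). There are only finitely many measures $\mu$, and they are finite and without atoms by Proposition \ref{pluri}. Hence $M_{k}\leqslant C\mu(A_{k})\rightarrow 0$, a contradiction.
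\end{proof}

For $K=\Sigma=L$ of class $C^{\infty}$ and positive definite curvature, we recover the main theorem of \cite{BI}. The next statement contains the main theorem of \cite{AB}.

\begin{corollary}\label{fol}
Let $\mathcal{F}$ be a singular holomorphic foliation of codimension one of a compact K\"ahler manifold. Suppose that, outside the singular set, the normal bundle of $\mathcal{F}$ has a smooth Hermitian metric whose curvature has at least three positive eigenvalues at every point. Then every leaf accumulates on the singular set.
\end{corollary}

\begin{proof}
Otherwise the closure of some leaf is a set $\Sigma$ of type (II). The restriction of the curvature to the tangent hyperplanes of the leaves has at least two positive eigenvalues, which contradicts Theorem \ref{main}.
\end{proof}

When the holonomy is of class $C^{2}$, the method also controls the negative eigenvalues.

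\begin{theorem}\label{neg}
In the situation of Theorem \ref{main}, suppose that $\Sigma$ is a Levi flat hypersurface of class $C^{2}$ or is of type (II). Then, for every Hermitian metric on $\N|_{K}$:

a) there is a point of $K$ at which $\Theta\geqslant 0$;

b) if $K$ is minimal and $\Theta\geqslant 0$ on $K$, then $\Theta$ has rank at most one at every point of $K$.
\end{theorem}

\begin{proof}
We may suppose that $K$ is minimal. If $K$ is a compact leaf, both assertions follow from Lemma \ref{compact}. Otherwise Proposition \ref{pluri} applies to a harmonic measure $m$, whose support is $K$.

In case (I), $f_{t}(z)$ and the changes of transverse parameter $t'=\gamma(t)$ are of class $C^{2}$, because the Levi foliation of a $C^{2}$ hypersurface is of class $C^{2}$ \cite{BF}. In case (II) they are holomorphic. The function $\partial f_{t}/\partial t$ is holomorphic in $z$ and does not vanish, by (\ref{harnack}). Set $\psi=\varphi-\log|\partial f_{t}/\partial t|$. Then $\Theta=\ddb\psi$ on the plaques, and a change of flow box replaces $\psi$ by $\psi+\log|d\gamma/dt|$.

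a) Suppose that $\Theta$ has a negative eigenvalue everywhere on $K$. We call \emph{state} a point $(z,a)$ of $K$ in a core, together with a radius $\rho>0$, and we now set
\[
V=\psi(z,a)-\log\rho,\qquad M=\int_{|t-a|<\rho}h_{t}(z)\,d\mu(t).
\]
Given $\nu>0$, Lemma \ref{max} b) provides $z_{1}\in B_{1/2}$ such that $[\psi]+\nu[M]\leqslant-c$, where the brackets denote increments from $z$ to $z_{1}$. If $\rho$ is small, we then pass to a flow box whose core contains the point $(z_{1},a)$, and we take the radius $\rho'=|(d\gamma/dt)(a)|\,\rho\,(1-C\rho)$. The constant is chosen so that $\{|t'-\gamma(a)|<\rho'\}$ is contained in the image of $\{|t-a|<\rho\}$. As in Proposition \ref{change}, the new state satisfies
\begin{equation}\label{step}
|V'-V-[\psi]|\leqslant Ce^{-V},\qquad M'\leqslant M+[M]+CMe^{-V}.
\end{equation}
Choose $V_{\ast}\geqslant 2$, independent of $\nu$, such that for $V>V_{\ast}$ this construction is possible, $V'\geqslant 2$, and $3Ce^{-V/2}\leqslant c/2$ for the constant $C$ of (\ref{step}).

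Let $M_{\ast}$ be the infimum of $M$ over the states with $V\leqslant V_{\ast}$. Their radii are bounded below and the support of $m$ is $K$, so $M_{\ast}>0$ by compactness. As $\mu$ has no atom, there is a state with $V_{0}>V_{\ast}$ and $M_{0}<M_{\ast}/4$. Set
\[
\Phi(V)=\frac{V}{4V_{0}}-e^{-V/2},\qquad W=\frac{M}{M_{\ast}}+\Phi(V).
\]
The initial state has $V\geqslant 2$ and $W<1/2$. Any state with these two properties has $M<M_{\ast}$, hence $V>V_{\ast}$. Apply the construction to it with $\nu=1/(M_{\ast}\dot{\Phi}(V))$, where $\dot{\Phi}$ is the derivative of $\Phi$. Since $\Phi$ is concave and $e^{-V/2}\leqslant 2\dot{\Phi}(V)$, (\ref{step}) gives
\[
W'-W\leqslant\dot{\Phi}(V)\left(-c+Ce^{-V}\right)+Ce^{-V}\leqslant-\frac{c}{2}\,\dot{\Phi}(V)\leqslant-\frac{c}{8V_{0}} .
\]
The new state again has $V'\geqslant 2$ and $W'<1/2$. So we can iterate indefinitely and $W\rightarrow-\infty$. This is absurd, because $W>-1$ when $V\geqslant 2$.

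b) The leafwise form $\sigma=i\partial\psi\wedge\dbar\psi$ does not depend on the flow box, and $\ddb\sigma=-\Theta^{2}$ on each plaque in the sense of currents. Let $(\chi_{j})$ be smooth functions on $X$ which form a partition of unity on $K$ subordinate to the flow boxes. Integrating by parts on the plaques, we get
\[
\sum_{j}\int\!\!\int_{P_{t}}\chi_{j}h_{t}\,\Theta^{2}\wedge\omega^{n-3}\,d\mu(t)=-\sum_{j}\int\!\!\int_{P_{t}}\ddb(\chi_{j}h_{t})\wedge\sigma\wedge\omega^{n-3}\,d\mu(t).
\]
The forms $h_{t}^{-1}\ddb(\chi_{j}h_{t})$ do not depend on the flow box, and their sum is $h_{t}^{-1}\ddb h_{t}=0$. So the right-hand side vanishes. The continuous form $\Theta^{2}\wedge\omega^{n-3}\geqslant 0$ must then vanish on the support of $m$, which is $K$. Thus $\Theta$ has rank at most one.
\end{proof}

Theorems \ref{main} and \ref{neg} a) give at once:

\begin{corollary}\label{sign}
Let $L$ be a compact Levi flat hypersurface of class $C^{2}$ in a compact K\"ahler manifold of dimension $n\geqslant 3$. If the leafwise curvature of a Hermitian metric on $\N$ has constant signature, then it is either zero or semipositive of rank one. In particular, the leafwise curvature cannot be nondegenerate at every point of $L$.
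\end{corollary}

\begin{remark}\label{one}
Both signatures occur in every dimension, so Theorem \ref{main} is optimal. For the zero form, take the product of a circle in $\mathbb{CP}_{1}$ with a compact K\"ahler manifold. For rank one, let $\Gamma\subset PSL_{2}(\mathbb{R})$ be a cocompact lattice without torsion and $\mathbb{H}$ the upper half-plane. The hypersurface $(\mathbb{H}\times\mathbb{RP}_{1})/\Gamma$ of the projective surface $(\mathbb{H}\times\mathbb{CP}_{1})/\Gamma$ has a leafwise positive normal bundle \cite[Example 4.2]{Bru}. It suffices to multiply this example by a compact K\"ahler manifold.
\end{remark}

\begin{remark}\label{nonK}
Theorem \ref{main} is false for general compact complex manifolds. Let $k\geqslant 4$, and let $U\subset\mathbb{P}(\mathbb{C}^{k}\oplus\mathbb{C}^{k})$ be the open set of the points $[x,y]$ such that $x,y$ are linearly independent over $\mathbb{R}$. We regard $(x,y)$ as an injective linear map $\mathbb{R}^{2}\rightarrow\mathbb{C}^{k}$, so that $PSL_{2}(\mathbb{R})$ acts holomorphically on $U$. Pulling back the Euclidean metric gives a conformal structure on $\mathbb{R}^{2}$, hence a proper equivariant map $U\rightarrow\mathbb{H}$. With $\Gamma$ as above, $(U\times\mathbb{CP}_{1})/\Gamma$ is therefore a compact complex manifold. It contains the real analytic Levi flat hypersurface $(U\times\mathbb{RP}_{1})/\Gamma$.

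The angle between real lines defines an invariant metric on $\N$. At $[1:t]\in\mathbb{RP}_{1}$ it is given by $e^{-\varphi}=\operatorname{area}(x,y)/|x+ty|^{2}$. At any given point we may suppose, after a linear change in $\mathbb{R}^{2}$, that $t=0$ and $\re\langle x,y\rangle=0$. For $s$ in the Hermitian orthogonal of $x$ and $y$ we then have
\[
\varphi([x+s,y],0)=\tfrac{1}{2}\log\left(|x|^{2}+|s|^{2}\right)-\log|y| .
\]
So the leafwise curvature has at least $k-2\geqslant 2$ positive eigenvalues everywhere.
\end{remark}

\begin{remark}
In case (I) the proof uses (\ref{harnack}) and the order of the plaques. It does not cover arbitrary laminations by complex hypersurfaces, nor topological hypersurfaces which are not locally graphs. We do not know whether Theorem \ref{neg} holds for hypersurfaces of class $C^{0}$.
\end{remark}

\end{document}
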